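\documentclass[a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fw}{\mathbin{\widetilde{\wedge}}}
\newcommand{\q}{\widetilde{q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cre}{\mathrm{cr}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\graft}{\mathrm{graft}}
\newcommand{\ungraft}{\mathrm{ungraft}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lie}{\mathbf{Lie}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bMap}{\mathbf{Map}}
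\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\hocolim}{hocolim}

\title{A strict comparison of Samelson and grafting brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Kosanovi\'c's theorems relating Samelson brackets to the Lie structures on the layers of the Goodwillie tower of the identity and of the embedding calculus tower for arcs. Their core is that Johnson's map carries the external Samelson bracket on total homotopy fibres to the grafting bracket on maps out of partition complexes. By collaring a cube along its diagonal we turn this statement into an equality of maps, which is checked by substitution. In particular, the comparison is natural and equivariant. We also recover the Johnson--Arone--Mahowald description of the layers.
\end{abstract}

\maketitle

\section{Introduction}

Lie brackets enter homotopy theory in two ways: through commutators of loops, which give Samelson brackets, and through grafting of trees, which gives the spectral Lie operad. Kosanovi\'c~\cite{K} compared the two, and drew consequences for both homotopy calculus and isotopy (embedding) calculus. The goal of this paper is to show that, in suitable coordinates, the comparison needs no homotopies.

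We prove the three main results of \cite{K}, stated below with the same letters. Theorems~\ref{A} and~\ref{B} concern the two calculi, and both follow from Theorem~\ref{C}. Earlier work is discussed in Remark~\ref{rem:related}.

Throughout, $S=S_1\sqcup S_2$ is a finite set split into nonempty parts, $n=|S|$, and $n_b=|S_b|$ for $b=1,2$. A \emph{word on $S$} is a bracketed word in which every element of $S$ occurs exactly once. In the three theorems $w=[w_1,w_2]$, where $w_b$ is any word on $S_b$; this includes the basis words considered in \cite{K}.

\subsection{Homotopy calculus}
Let $D_n$ be the $n$-th layer of the Goodwillie tower of the identity functor of pointed spaces~\cite{Goo}. By work of Johnson~\cite{Johnson}, Arone--Mahowald~\cite{AM} and Ching~\cite{Ching}, the space $\Omega D_n(\Sigma X)\simeq D_n(\Omega\Sigma)(X)$ is the infinite loop space of the $n$-th summand of the free spectral Lie algebra on $\Sigma^\infty X$. The layers therefore carry an operadic bracket $[-,-]_{\Lie}$; see \S\ref{sec:layers}.

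On the other hand, a word $w$ determines the \emph{canonical Samelson map}
\[
w(x)\colon w(X)\longrightarrow\Omega\bigvee\nolimits_S\Sigma X,
\]
an iterated commutator of the $n$ inclusions of $X$. Its source is a thickening of $X^{\wedge S}$, built from fat smash products $\fw$; see \S\ref{subsec:Samelson}.

\begin{mainthm}\label{A}
Let $X$ be well-pointed. The maps $w(x)$ give rise to maps $w^{D_n}$ for which the following square commutes up to homotopy:
\[\begin{tikzcd}[column sep=large]
\Omega D_{n_1}(\Sigma X)\wedge\Omega D_{n_2}(\Sigma X)\rar{[-,-]_{\Lie}} & \Omega D_n(\Sigma X)\\
X^{\wedge S_1}\wedge X^{\wedge S_2}\rar{\cong}\uar{w_1^{D_{n_1}}\wedge\, w_2^{D_{n_2}}} & X^{\wedge S}.\uar[swap]{w^{D_n}}
\end{tikzcd}\]
\end{mainthm}

\subsection{Isotopy calculus}
Let $M$ be a manifold with boundary, of dimension $d\geq3$, and let $F_{n+1}(M)$ be the $(n+1)$-st layer of the Goodwillie--Weiss tower~\cite{GW} for embedded arcs in $M$. For a family $Y=(Y_i)_{i\in S}$ of pointed spaces, write $\cre_S(Y)$ for the total homotopy fibre of the \emph{collapsing cube} $P\mapsto\bigvee_{i\in P}Y_i$, $P\subseteq S$. As in \cite{K}, our starting point is the equivalence, established in \cite{Kgrope},
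\begin{equation}\label{eq:F}
F_{n+1}(M)\simeq\Omega^{n+1}\cre_S(\Sigma X,\dots,\Sigma X),\qquad X=\Sigma^{d-2}(\Omega M)_+.
\end{equation}

\begin{mainthm}\label{B}
Let $X=\Sigma^{d-2}(\Omega M)_+$. There are brackets $[-,-]_{\ext}$ on the layers, and the maps $w(x)$ give rise to maps $w^{F_{n+1}}$, such that the following square commutes up to homotopy:
\[\begin{tikzcd}[column sep=large]
F_{n_1+1}(M)\fw F_{n_2+1}(M)\rar{[-,-]_{\ext}} & F_{n+1}(M)\\
\Omega^{n_1}w_1(X)\fw\Omega^{n_2}w_2(X)\rar{\pi}\uar{w_1^{F_{n_1+1}}\fw\, w_2^{F_{n_2+1}}} & \Omega^nw(X).\uar[swap]{w^{F_{n+1}}}
\end{tikzcd}\]
\end{mainthm}

Here $\pi$ is the natural pairing of loop spaces \eqref{eq:pi}. (It is marked as an isomorphism in \cite{K}, but in general it is only a map.)

\subsection{The bridge}
Let $\T_S$ be the Goodwillie partition complex, a space of weighted trees with leaf set $S$. The two kinds of brackets are linked by Johnson's map $J\colon\cre_S(Y)\to\Map_*(\T_S,\bigwedge_iY_i)$. Put
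\[
K_S(Y)\coloneqq\Omega\Map_*\big(\T_S,\textstyle\bigwedge_{i\in S}Y_i\big)=\Map_*\big(\Sigma\T_S,\bigwedge_{i\in S}Y_i\big).
\]
The spaces $\Omega\cre_S$ carry the \emph{external bracket} and the spaces $K_S$ carry the \emph{grafting bracket}. When all $Y_i=\Sigma X$, stabilising and passing to homotopy orbits gives a map $\st\colon K_S\to\Omega D_n(\Sigma X)$.

\begin{mainthm}\label{C}
Let $X$ be well-pointed and let $Y_i=\Sigma X$ for all $i$. There are total Samelson maps $w(x)^\bullet$ such that in the diagram
\[\begin{tikzcd}[column sep=large]
\Omega D_{n_1}(\Sigma X)\wedge\Omega D_{n_2}(\Sigma X)\rar{[-,-]_{\Lie}} & \Omega D_n(\Sigma X) &\\
K_{S_1}\wedge K_{S_2}\rar{[-,-]_{\graft}}\uar{\st\wedge\st} & K_S\uar[swap]{\st} &\\
\Omega\cre_{S_1}\fw\Omega\cre_{S_2}\rar{[-,-]_{\ext}}\uar{\q\circ(\Omega J\fw\Omega J)} & \Omega\cre_S\uar[swap]{\Omega J}\rar{\proj} & \Omega\bigvee_S\Sigma X\\
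w_1(X)\fw w_2(X)\rar[equal]\uar{w_1(x)^\bullet\fw\, w_2(x)^\bullet} & w(X)\uar[swap]{w(x)^\bullet}\ar{ur}[swap]{w(x)} &
\end{tikzcd}\]
the top square commutes up to homotopy, and the other two squares and the triangle commute strictly.
\end{mainthm}

Our brackets are homotopic to those of \cite{K} (Remarks~\ref{rem:phi} and~\ref{rem:collar}), so this contains the theorem stated there.

The difficulty lies in the middle square. The external bracket uses a collar of a cube, which in \cite{K} has a fixed width, whereas ungrafting rescales a tree by an amount depending on its root edge. The two are reconciled there by a sequence of homotopies. One of them varies the width of the collar with the tree, and all of them must be extended over the remaining trees and over the cones in the fat smash product.

We let the collar run along the diagonal instead, so that the collar coordinate of a point is its smallest coordinate. At each point of the cube that $J$ reads off from a tree, the smallest coordinate is the length of the root edge. Removing the collar is therefore the same operation as ungrafting. The whole argument consists of formula~\eqref{eq:ext}, Lemma~\ref{lem:ext} and the substitution in Theorem~\ref{thm:J}.

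Theorem~\ref{C} implies the other two results as follows.

\begin{proof}[Proof of Theorem~\ref{A}]
By induction on $w$, the two lower squares show that $\Omega J\circ w(x)^\bullet$ descends along the quotient $w(X)\to X^{\wedge S}$ to a map $\widehat w\colon X^{\wedge S}\to K_S$, and that $\widehat w=[-,-]_{\graft}\circ(\widehat w_1\wedge\widehat w_2)$. Put $w^{D_n}\coloneqq\st\circ\widehat w$ and apply the top square.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Identify the three layers with $\Omega^{n_b}(\Omega\cre_{S_b})$ and $\Omega^n(\Omega\cre_S)$ using \eqref{eq:F}. Define their bracket as $\Omega^n[-,-]_{\ext}\circ\pi$, and put $w^{F_{n+1}}\coloneqq\Omega^nw(x)^\bullet$. By the naturality of $\pi$ and the bottom square,
\[
\Omega^n[-,-]_{\ext}\circ\pi\circ\big(\Omega^{n_1}w_1(x)^\bullet\fw\Omega^{n_2}w_2(x)^\bullet\big)=\Omega^nw(x)^\bullet\circ\pi.\qedhere
\]
\end{proof}

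\begin{rem}\label{rem:related}
The three theorems, the external and grafting brackets, and the total Samelson maps are due to Kosanovi\'c~\cite{K}. So is the definition of $J$ on trees, which restricts a map that Johnson~\cite{Johnson} defined on a space of matrices. Both authors prove that $J$ is highly connected by evaluating it on Samelson products and applying the Hilton--Milnor theorem, and we keep that strategy. The description of trees by ultrametrics is classical (see \cite[\S4]{AK}), and ungrafting is written in height coordinates in \cite{Clark}. What we add is the diagonal collar, the resulting strict identity, and a rank count in \S\ref{subsec:susp} that replaces the computation of degrees.

Results near to Theorem~\ref{A} are known by other methods; see \cite[Proposition~4.28]{Heuts}. Blans and Heuts~\cite{BH} compare Whitehead and Lie brackets for spectral Lie algebras. Malin~\cite{Malin} identifies the pairing that the Samelson product induces on the layers with the spectral Lie bracket. These two papers rely on the chain rule of Blans and Blom~\cite{BB}, and their comparisons are stable, unlike the middle square above. Malin notes that a proof of his result through \cite{K} would require the comparison to be $\Sigma_{n_1}\times\Sigma_{n_2}$-equivariant. Theorem~\ref{thm:J} provides this equivariance.
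\end{rem}

\subsection*{Outline}
In \S\ref{sec:background} we fix coordinates for \emph{trees and commutators}. In \S\ref{sec:cubes} we write down the \emph{external bracket}. In \S\ref{sec:comparison} we prove the \emph{comparison} and deduce the connectivity of $J$. In \S\ref{sec:layers} we pass to the \emph{layers} and finish the proof of Theorem~\ref{C}. Readers who take the description \eqref{eq:layer} of the layers as known can skip \S\ref{subsec:susp} and its application in \S\ref{subsec:layers}.

\section{Background}\label{sec:background}

Spaces are pointed, compactly generated and weak Hausdorff. We write $I=[0,1]$ and $\Sph^1=I/\partial I$, and regard a wedge as a subspace of the product. Let $c=(c_1,c_2)\colon I\to\partial I^2$ be the loop that runs linearly through the corners $(0,0),(1,0),(1,1),(0,1),(0,0)$, at times $0,\frac14,\frac12,\frac34,1$.

\subsection{Trees}
A point of $\T_S$ is a rooted tree with leaf set $S$ and with edge lengths, all of whose leaves lie at the maximal height. Trees in which the root edge or a leaf edge has length zero are \emph{degenerate}, and are identified with the basepoint. In \cite{Ching,K} heights lie in $I$. We measure them in $E\coloneqq[0,\infty]$, using the homeomorphism $h\colon E\to I$, $h(t)=1-(2/3)^t$. This turns the rescaling $t\mapsto\frac{t-m}{1-m}$ of $I$ into the subtraction $t\mapsto t-m$.

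Record a tree by the heights $T_{ij}$ at which the paths from the root to the leaves $i$ and $j$ separate. Trees then become exactly the symmetric matrices $T\in E^{S\times S}$ with
\begin{equation}\label{eq:ultra}
T_{ii}=\infty,\qquad T_{ik}\geq\min(T_{ij},T_{jk}),
\end{equation}
and the degenerate ones are those with an off-diagonal entry $0$ or $\infty$. Thus $\T_1=\Sph^0$ and $\T_2=E/\partial E$. The length of the root edge is the smallest entry of $T$. Let $T_i\in E^S$ denote the $i$-th row.

\begin{lem}\label{lem:rows}
If $m$ is the smallest entry of $T$, then every row has minimum $m$. If $T_{ij}=\infty$, then $T_i=T_j$.
\end{lem}
\begin{proof}
If $T_{jk}=m$, then $\min(T_{ji},T_{ik})\leq m$ for every $i$. If $T_{ij}=\infty$, then $T_{ik}\geq T_{jk}\geq T_{ik}$ for every $k$.
\end{proof}

\subsection{Grafting}
Ching's cooperad structure~\cite{Ching} includes a map $\ungraft\colon\T_S\to\T_2\wedge\T_{S_1}\wedge\T_{S_2}$. A tree that splits at its lowest vertex into two branches, with leaf sets $S_1$ and $S_2$, is sent to the length of its root edge and its two rescaled branches. All other trees go to the basepoint. For every nondegenerate $T$ with smallest entry $m$ we have
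\begin{equation}\label{eq:ungraft}
\ungraft(T)=m\wedge(T|_{S_1}-m)\wedge(T|_{S_2}-m).
\end{equation}
This is clear if $T$ splits as described. Conversely, if the right side is not the basepoint, then $T>m$ on each $S_b$. The equivalence relation $T_{ij}>m$ has at least two classes, so these are $S_1$ and $S_2$, and $T$ does split in this way.

\begin{defn}
Define $\psi\colon\Sph^1\wedge\T_2\to I^2/\partial I^2=\Sph^1\wedge\Sph^1$ by $\psi(\theta\wedge m)=\min(1,m)\,c(\theta)$, and put
\[
\delta\colon\Sigma\T_S\xrightarrow{\ \id\wedge\ungraft\ }\Sph^1\wedge\T_2\wedge\T_{S_1}\wedge\T_{S_2}\xrightarrow{\ \psi\wedge\id\ }\Sph^1\wedge\Sph^1\wedge\T_{S_1}\wedge\T_{S_2}\cong\Sigma\T_{S_1}\wedge\Sigma\T_{S_2}.
\]
The \emph{grafting bracket} $K_{S_1}\wedge K_{S_2}\to K_S$ is $[a_1,a_2]_{\graft}\coloneqq(a_1\wedge a_2)\circ\delta$.
\end{defn}

\begin{rem}\label{rem:phi}
In \cite[\S2.2]{K} the place of $\psi$ is taken by the homeomorphism $\phi(\theta\wedge m)=h(m)\,c(\frac14+\frac\theta2)$. Interpolating linearly from $h(m)$ to $\min(1,m)$, and from $\frac14+\frac\theta2$ to $\theta$, gives a pointed homotopy $\phi\simeq\psi$. (Note that $c_2=0$ on $[0,\frac14]$ and $c_1=0$ on $[\frac34,1]$.) Hence the two grafting brackets are homotopic, naturally in $Y$ and compatibly with permutations of $S_1$ and of $S_2$.
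\end{rem}

\subsection{Samelson brackets}\label{subsec:Samelson}
The \emph{fat smash product} $A_1\fw A_2$ is the mapping cone of $A_1\vee A_2\to A_1\times A_2$. Its points are the triples $(a_1,a_2,s)\in A_1\times A_2\times I$ such that
\begin{equation}\label{eq:fat}
s<1\quad\Longrightarrow\quad a_1=*\ \text{ or }\ a_2=*,
\end{equation}
and the triples with $s=0$ are collapsed to the basepoint. The map $\q(a_1,a_2,s)=a_1\wedge a_2$ is a homotopy equivalence if the $A_b$ are well-pointed.

The \emph{commutator bracket} $\Omega Y_1\fw\Omega Y_2\to\Omega(Y_1\vee Y_2)$ sends $(\gamma_1,\gamma_2,s)$ to the loop
\begin{equation}\label{eq:comm}
\theta\longmapsto\big(\gamma_1(s\,c_1(\theta)),\ \gamma_2(s\,c_2(\theta))\big).
\end{equation}
For $s=1$ this is $\gamma_1\gamma_2\gamma_1^{-1}\gamma_2^{-1}$, and letting $s$ decrease gives the canonical nullhomotopies of \cite[\S2.3]{K}.

Given spaces $(X_i)_{i\in S}$, define $w(x)\colon w(X)\to\Omega\bigvee_i\Sigma X_i$ recursively. For a single letter $i$ it is the unit $X_i\to\Omega\Sigma X_i$. For $w=[w_1,w_2]$ let $w(X)=w_1(X)\fw w_2(X)$, and let $w(x)$ be $w_1(x)\fw w_2(x)$ followed by the commutator bracket.

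Finally, view points of $\Omega^kA$ as maps $\R^k\to A$ that are trivial outside $(-1,1)^k$. Choose a continuous $\beta\colon\R^n\to I$ that is $1$ on $[-\frac12,\frac12]^n$ and $0$ outside $(-1,1)^n$. The smash product of loops then lifts to a map, natural in $A_1$ and $A_2$:
\begin{equation}\label{eq:pi}
\begin{gathered}
\pi\colon\Omega^{n_1}A_1\fw\Omega^{n_2}A_2\longrightarrow\Omega^n(A_1\fw A_2),\\
\pi(\gamma_1,\gamma_2,s)(u_1,u_2)=\big(\gamma_1(2u_1),\gamma_2(2u_2),s\,\beta(u_1,u_2)\big).
\end{gathered}
\end{equation}

\section{Cubes and the external bracket}\label{sec:cubes}

\subsection{Collapsing cubes}
We use $E$ also as the edge of our cubes. For $P\subseteq S$, let $E^S_P\subseteq E^S$ be the face on which $t_i=\infty$ for all $i\in P$. By definition, a point of $\cre_S(Y)$ is a collection of maps $f^P\colon E^S_P\to\bigvee_{i\in P}Y_i$. They are trivial wherever a coordinate vanishes, and for $P\subseteq P'$ the restriction of $f^P$ to $E^S_{P'}$ is $f^{P'}$ followed by the collapse.

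A map into a wedge is determined by its components, and the $i$-th component of $f^P$ is a restriction of $f^{\{i\}}$. So $\cre_S(Y)$ is the space of families $f=(f_i\colon E^S_{\{i\}}\to Y_i)_{i\in S}$ such that
\begin{enumerate}
\item[(i)] $f_i(t)=*$ if some coordinate of $t$ is $0$;
\item[(ii)] if $i\neq j$ and $t_i=t_j=\infty$, then $f_i(t)=*$ or $f_j(t)=*$.
\end{enumerate}
The map $\proj\colon\cre_S(Y)\to\bigvee_iY_i$ is evaluation at $(\infty,\dots,\infty)$. For $f\in\Omega\cre_S(Y)$ we write $f_i(t,\theta)$, where $\theta\in I$ is the loop parameter.

\subsection{The external bracket}
For $t\in E^S$ put $\mu(t)\coloneqq\min(1,\min_kt_k)$.

\begin{defn}
The \emph{external bracket} sends $(f^1,f^2,s)\in\Omega\cre_{S_1}\fw\Omega\cre_{S_2}$ to the family $g$ with
\begin{equation}\label{eq:ext}
g_i(t,\theta)\coloneqq f^b_i\big(t|_{S_b}-\mu,\ s\,\mu\,c_b(\theta)\big)\qquad\text{for } i\in S_b,
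\end{equation}
where $\mu=\mu(t)$ is subtracted from every coordinate.
\end{defn}

\begin{lem}\label{lem:ext}
This defines a pointed map $[-,-]_{\ext}\colon\Omega\cre_{S_1}\fw\Omega\cre_{S_2}\to\Omega\cre_S$, which $\proj$ carries to the commutator bracket.
\end{lem}
\begin{proof}
Formula \eqref{eq:ext} is continuous in all variables. If $s=0$, or $\theta\in\{0,1\}$, or some $t_k=0$, then the loop parameter $s\mu c_b(\theta)$ is $0$ and $g_i(t,\theta)=*$.

It remains to check (ii). If $i$ and $j$ lie in the same $S_b$, it follows from (ii) for $f^b$. If they do not, it suffices to find a $b$ for which every component of $f^b$ is trivial at the point used in \eqref{eq:ext}. For $s<1$, one of the $f^b$ is trivial by \eqref{eq:fat}. For $\mu<1$ we have $\mu=t_k$ for some $b$ and $k\in S_b$, so (i) applies to $f^b$. For $s=\mu=1$, one of the loop parameters $c_b(\theta)$ is $0$ or $1$.

At $t=(\infty,\dots,\infty)$ we have $\mu=1$, and \eqref{eq:ext} reduces to \eqref{eq:comm}.
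\end{proof}

\begin{rem}\label{rem:collar}
This is the bracket of \cite[\S3.2]{K}. That construction attaches a collar $A\times I$ to the union $A$ of the faces $t_k=0$, and uses the commutator on the cube and its canonical nullhomotopy on the collar. It then identifies the collared cube with $E^S$, by a homeomorphism that takes the original cube onto $[1,\infty]^S$. Formula \eqref{eq:ext} results from choosing the homeomorphism given by $t\mapsto t+1$ on the cube and $(a,\tau)\mapsto a+\tau$ on the collar. Its inverse is $t\mapsto(t-\mu,\mu)$.

Up to reparametrising $\mu$, the computations in \cite[\S3.3]{K} use $\max(t_k-1,0)$ where we have $t_k-\mu$. Linear interpolation between the two is a homotopy of brackets. Indeed, the proof of Lemma~\ref{lem:ext} uses only that the new coordinate is $\infty$ when $t_k=\infty$, and is $0$ when $t_k=\mu<1$.
\end{rem}

\subsection{Total Samelson maps}
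Let $Y_i=\Sigma X_i$. For a single letter $i$, let $w(x)^\bullet$ be the unit $X_i\to\Omega\Sigma X_i=\Omega\cre_{\{i\}}$. For $w=[w_1,w_2]$ put
\begin{equation}\label{eq:total}
w(x)^\bullet\coloneqq[-,-]_{\ext}\circ\big(w_1(x)^\bullet\fw w_2(x)^\bullet\big)\colon\ w(X)\longrightarrow\Omega\cre_S.
\end{equation}
Lemma~\ref{lem:ext} and induction give
\begin{equation}\label{eq:proj}
\proj\circ w(x)^\bullet=w(x).
\end{equation}

\section{The comparison}\label{sec:comparison}

\subsection{The map $J$}
Johnson's map evaluates the components of $f\in\cre_S(Y)$ on the rows of a tree:
\[
J(f)(T)\coloneqq\bigwedge_{i\in S}f_i(T_i).
\]
This is the basepoint when $T$ is degenerate. If $T_{ij}=0$, use (i). If $T_{ij}=\infty$ with $i\neq j$, then $T_i=T_j$ by Lemma~\ref{lem:rows}, and (ii) applies. So we obtain a map $J\colon\cre_S(Y)\to\Map_*(\T_S,\bigwedge_iY_i)$. Like both brackets, it is natural in $Y$ and commutes with relabelling, since its formula does not involve an ordering of the labels.

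\begin{thm}\label{thm:J}
For any pointed spaces $(Y_i)_{i\in S}$ there is an equality
\[
\Omega J\circ[-,-]_{\ext}=[-,-]_{\graft}\circ\q\circ(\Omega J\fw\Omega J)
\]
of natural, $\Sigma_{S_1}\times\Sigma_{S_2}$-equivariant maps $\Omega\cre_{S_1}\fw\Omega\cre_{S_2}\to K_S$.
\end{thm}
\begin{proof}
Apply both sides to $(f^1,f^2,s)$ and evaluate at $\theta\wedge T$, where $T$ is a nondegenerate tree with smallest entry $m$. By Lemma~\ref{lem:rows}, the number $\mu(T_i)$ equals $\mu\coloneqq\min(1,m)$ for every $i$. By \eqref{eq:ext} and \eqref{eq:ungraft}, the two sides are therefore
\[
\bigwedge_{b}\bigwedge_{i\in S_b}f^b_i\big(T_i|_{S_b}-\mu,\ s\,\mu\,c_b(\theta)\big)
\qquad\text{and}\qquad
\bigwedge_{b}\bigwedge_{i\in S_b}f^b_i\big(T_i|_{S_b}-m,\ \mu\,c_b(\theta)\big).
\]
If $s=1$ and $m\leq1$, these are the same expression. If $s<1$, one of the $f^b$ is trivial, so both are the basepoint. If $s=1$ and $m>1$, then $\mu=1$ and one of the $c_b(\theta)$ is $0$ or $1$, so again both are the basepoint.
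\end{proof}

\subsection{Cubes of suspensions}\label{subsec:susp}
Now let $Y_i=\Sigma X_i$ and $Z\coloneqq\bigwedge_iX_i$. Define $p_w\colon\Sigma\T_S\to(\Sph^1)^{\wedge S}$ to be the identity for a single letter, and $(p_{w_1}\wedge p_{w_2})\circ\delta$ for $w=[w_1,w_2]$. Theorem~\ref{thm:J} and induction give the following.

\begin{cor}\label{cor:pw}
The map $\Omega J\circ w(x)^\bullet$ sends a point of $w(X)$ lying over $z\in Z$ to the map $y\mapsto p_w(y)\wedge z$.
\end{cor}

To deduce the connectivity of $J$ we use two classical facts. The first is that $\T_S$ is homotopy equivalent to a wedge of $(n-1)!$ spheres of dimension $n-1$; see for example \cite{Robinson}.

The second is the Hilton--Milnor theorem \cite[Chapter~XI]{Whitehead}. Let the $X_i$ be connected and well-pointed, and let $v$ range over the basic products in the letters $S$, in which letters may repeat. Then the loop maps extending the Samelson products $v(x)$ induce an isomorphism
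\begin{equation}\label{eq:HM}
\bigoplus_v\pi_*\Omega\Sigma\,v(X)\xrightarrow{\ \cong\ }\pi_*\Omega\bigvee_i\Sigma X_i.
\end{equation}
The set $W$ of basic products containing each letter exactly once has $(n-1)!$ elements.

\begin{thm}[Johnson]\label{thm:conn}
If the $X_i$ are well-pointed and $(r-1)$-connected, with $r\geq1$, then $J\colon\cre_S(Y)\to\Map_*(\T_S,\bigwedge_i\Sigma X_i)$ is $(n+1)r$-connected.
\end{thm}
\begin{proof}
For $n=1$ the map $J$ is the identity, so let $n\geq2$.

\textbf{The source.} Each collapse has a section commuting with the other collapses. Computing $\cre_S$ as an iterated fibre, we see that it is connected, and that $\proj$ identifies its homotopy groups with the intersection of the kernels of the $n$ collapses. Collapsing $\Sigma X_k$ kills the summands of \eqref{eq:HM} in which $k$ occurs, and fixes the others. So the intersection is the sum over those $v$ that contain every letter.

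If such a $v$ is not in $W$, it has length at least $n+1$, and its summand vanishes in degrees $j<(n+1)r$. These degrees satisfy $j\leq2nr-2$, so they lie in the Freudenthal range of $Z$. By \eqref{eq:proj}, the maps $w(x)^\bullet$ thus induce isomorphisms
\begin{equation}\label{eq:alpha}
\bigoplus_{w\in W}\pi_jZ\xrightarrow{\ \cong\ }\pi_j\Omega\cre_S\qquad\text{for } j<(n+1)r.
\end{equation}

\textbf{The target.} Besides the basepoint, $\T_S$ has one cell for each shape of tree, with the heights of the internal vertices as coordinates. The top cells are the binary shapes. If $\psi$ is replaced by the homeomorphism $\phi$, then by induction $p_u$ is the collapse of $\Sigma\T_S$ onto the top cell of shape $u$. Hence, as $u$ ranges over \emph{all} words on $S$, the classes $[p_u]$ generate $H^n(\Sigma\T_S)\cong\mathbb{Z}^{(n-1)!}$.

Take for a moment $X_i=\Sph^1$ and $j=n$. By \eqref{eq:alpha}, every $u(x)^\bullet$ is an integer combination of the $w(x)^\bullet$ with $w\in W$. Applying $\Omega J$ and Corollary~\ref{cor:pw}, every $[p_u]$ is an integer combination of the $[p_w]$ with $w\in W$. These $(n-1)!$ classes therefore generate, and so they form a basis. The dual basis is represented by an equivalence $(\iota_w)\colon\bigvee_W\Sph^n\to\Sigma\T_S$, for which $p_w\iota_{w'}$ has degree $1$ if $w=w'$ and degree $0$ otherwise.

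\textbf{Conclusion.} For general $X_i$, the $\iota_w$ give an equivalence $K_S\simeq\prod_W\Omega^n\Sigma^nZ$. By Corollary~\ref{cor:pw}, the composite of \eqref{eq:alpha} with $\Omega J$ is the direct sum of the suspension maps $\pi_jZ\to\pi_{j+n}\Sigma^nZ$. These are isomorphisms for $j<(n+1)r$. So $J$ is a map of connected spaces that induces isomorphisms on $\pi_j$ for $j\leq(n+1)r$.
\end{proof}

\section{The layers}\label{sec:layers}

\subsection{The layers of the identity}\label{subsec:layers}
Write $\bMap$ for the function spectrum and put
\[
\Lie(S)\coloneqq\bMap\big(\Sigma\T_S,\Sigma^\infty(\Sph^1)^{\wedge S}\big),\qquad
\bK_S\coloneqq\bMap\big(\Sigma\T_S,\Sigma^\infty(\Sigma X)^{\wedge S}\big)\simeq\Lie(S)\wedge X^{\wedge S}.
\]
Goodwillie showed that the multilinearisation $\hocolim_k\Omega^{nk}\cre_S\big((\Sigma^kX_i)_i\big)$ is $\Omega^\infty$ of an essentially unique symmetric multilinear functor $\mathbf{L}$ to spectra, and that $D_n(X)\simeq\Omega^\infty(\mathbf{L}(X,\dots,X)_{h\Sigma_S})$; see \cite[Theorems~3.5 and~6.1]{Goo}.

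By Theorem~\ref{thm:conn}, on the $k$-th term $J$ induces a $(k-n-1)$-connected map, for $k\geq2$. As $J$ is natural and symmetric and $\T_S$ is finite, it identifies $\mathbf{L}$ with $\bMap(\T_S,\Sigma^\infty\bigwedge_iX_i)$. This is the Johnson--Arone--Mahowald description of the layers, and it gives
\begin{equation}\label{eq:layer}
\Omega D_n(\Sigma X)\simeq\Omega^\infty\big((\bK_S)_{h\Sigma_S}\big).
\end{equation}
The map $\st$ is adjoint to the composite $\Sigma^\infty K_S\to\bK_S\to(\bK_S)_{h\Sigma_S}$, whose first map is adjoint to $\Sigma^\infty$ of the evaluation map.

\subsection{The operadic bracket}
The spectra $\Lie(S)$ form the spectral Lie operad, that is, Ching's operad of duals of the $\T_S$, shifted by the coendomorphism operad of $\Sph^1$. By definition, the composite of $\omega\in\Lie(2)$ with elements $a_b\in\Lie(S_b)$ is
\[
(a_1\wedge a_2)\circ(\omega\wedge\id)\circ(\id\wedge\ungraft).
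\]
We identify $\Lie(2)$ with the sphere spectrum by means of the generator $\phi\simeq\psi$. Taking $\omega=\psi$ gives the $\Sigma_{S_1}\times\Sigma_{S_2}$-equivariant pairing $\bK_{S_1}\wedge\bK_{S_2}\to\bK_S$ which smashes two maps and precomposes with $\delta$. On homotopy orbits this pairing induces the bracket of the free algebra $\bigvee_{n\geq1}(\Lie(n)\wedge X^{\wedge n})_{h\Sigma_n}$. Applying $\Omega^\infty$ gives $[-,-]_{\Lie}$.

\begin{proof}[Proof of Theorem~\ref{C}]
The bottom square is the definition \eqref{eq:total}, the triangle is \eqref{eq:proj}, and the middle square is Theorem~\ref{thm:J}. The top square is adjoint to the outer rectangle of
\[\begin{tikzcd}
\Sigma^\infty(K_{S_1}\wedge K_{S_2})\rar\dar[swap]{\Sigma^\infty[-,-]_{\graft}} & \bK_{S_1}\wedge\bK_{S_2}\rar\dar & (\bK_{S_1})_{h\Sigma_{S_1}}\wedge(\bK_{S_2})_{h\Sigma_{S_2}}\dar\\
\Sigma^\infty K_S\rar & \bK_S\rar & (\bK_S)_{h\Sigma_S}.
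\end{tikzcd}\]
The right square commutes because its right vertical map is induced by the middle one. In the left square, both composites are adjoint to $\Sigma^\infty$ of the map
\[
K_{S_1}\wedge K_{S_2}\wedge\Sigma\T_S\longrightarrow(\Sigma X)^{\wedge S},\qquad a_1\wedge a_2\wedge y\longmapsto(a_1\wedge a_2)(\delta(y)).\qedhere
\]
\end{proof}

\end{document}
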